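\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setenumerate{label={\normalfont(\roman*)},leftmargin=*}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\freq}{\operatorname{freq}}
\newcommand{\abs}[1]{\left|#1\right|}
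\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Noncorrelation and homometry of morphic sequences]{Deciding noncorrelation and homometry \\ for primitive morphic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two sequences are homometric if they have the same spectral measure, and a sequence is noncorrelated if this measure is a multiple of the Lebesgue measure. Konieczny showed that noncorrelation is decidable for binary pattern sequences.

We prove that noncorrelation and homometry are decidable for all primitive morphic sequences, with no assumption on the lengths or the eigenvalues of the substitutions. The same holds for correlations of any given order and for arbitrary algebraic tile lengths. We bound the number of coefficients that need to be compared, and over a fixed alphabet we test noncorrelation in randomised polynomial time. We also show that sequences with multiplicatively independent Perron eigenvalues can be homometric only if their correlation coefficients are eventually periodic. The main tool is an effective bound on the order of vanishing of monomial specialisations of Mahler functions of several variables.
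\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The correlation coefficients of a sequence $a \colon \NN_0 \to \CC$ are the averages
\begin{equation}\label{eq:gamma}
\gamma_a(m) = \lim_{N\to\infty} \frac1N \sum_{n=0}^{N-1} a(n)\overline{a(n+m)}.
\end{equation}
When they exist, they are the Fourier coefficients of a measure $\mu_a$ on $\RR/\ZZ$, called the spectral or diffraction measure of $a$. Their study for digital sequences goes back to Mahler \cite{Mah27}, who found a recursion for the coefficients of the Thue--Morse sequence. In that case $\mu_a$ is singular. The Rudin--Shapiro sequence, on the other hand, is \emph{noncorrelated}: it satisfies $\gamma_a(m) = 0$ for all $m \geq 1$. So are its analogues in other bases \cite{AL91}. Thus, quite different sequences $a$ and $b$ can be \emph{homometric}, meaning that $\gamma_a = \gamma_b$. Recognising when this happens is a basic inverse problem of diffraction theory; see \cite{BG13}.

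Zheng, Peng and Kamae \cite{ZPK18} listed the noncorrelated binary pattern sequences of length at most $3$, and Konieczny \cite{Kon19} gave an algorithm which handles every length. It rests on the fact that the correlation coefficients of a $k$-automatic sequence form a $k$-regular sequence, which can be tested for vanishing by linear algebra. Similar recursions underlie the spectral theory of substitutions of constant length \cite{Que10,Bar18}.

Pattern sequences belong to the much wider class of \emph{primitive morphic sequences}, that is, codings of fixed points of primitive substitutions. These are exactly the uniformly recurrent morphic sequences \cite{Dur13}, and for all of them the limits \eqref{eq:gamma} exist. However, once the substitution $\zeta$ has non-constant length, the recursion for $\gamma_a$ is lost. The length of $\zeta(w)$ depends on the number of occurrences of each letter in $w$, rather than on the length of $w$ alone. One can restore a recursion by replacing the letters with intervals of self-similar lengths, as in the work of Baake, G\"ahler and Ma\~nibo \cite{BG16,BGM19} and Maz\'a\v{c} \cite{Maz25}, but this changes the correlations. For the sequence itself, the spectral cocycle of Bufetov and Solomyak \cite{BS20} gives analytic information on $\mu_a$. We are not aware of any earlier method for deciding exact identities in this generality. Our main result provides one.

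\begin{alphatheorem}\label{thm:A}
Given primitive morphic sequences $a$ and $b$ with algebraic values, it is decidable whether $a$ is noncorrelated and whether $a$ and $b$ are homometric. For substitutions on a fixed alphabet and values in $\QQ(i)$, noncorrelation is decidable in randomised polynomial time.
\end{alphatheorem}

For comparison, the equality $a = b$ of primitive morphic sequences was shown to be decidable by Durand \cite{Dur12}. His argument compares return words, about which homometry gives no direct information.

For given substitutions, finitely many coefficients always suffice to detect homometry, simply because a descending chain of finite-dimensional spaces stabilises. The difficulty is to know when to stop, and the next theorem answers this.

\begin{alphatheorem}\label{thm:B}
For each $d \in \NN$ there is an effectively computable constant $c$ with the following property. Let $a$ and $b$ be complex-valued primitive morphic sequences, defined by substitutions on at most $d$ letters whose images have length at most $H$, where $H \geq 2$.
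\begin{enumerate}
\item If $\gamma_a(m) = 0$ for $1 \leq m \leq \exp(H^c)$, then $a$ is noncorrelated.
\item If $\gamma_a(m) = \gamma_b(m)$ for $0 \leq m \leq \exp(H^{c\log^2 H})$, then $a$ and $b$ are homometric.
\end{enumerate}
\end{alphatheorem}

The bounds do not depend on the values of $a$ and $b$. Hence, for any primitive substitution one can compute a finite system of real quadratic equations whose solutions are exactly its noncorrelated codings.

The two substitutions above are unrelated, so the proof has to deal with multiplicatively independent Perron eigenvalues. In that case we obtain a counterpart, for correlations, of the theorems of Cobham \cite{Cob69} and Durand \cite{Dur11}.

\begin{alphatheorem}\label{thm:C}
Let $a$ and $b$ be homometric primitive morphic sequences, defined by substitutions with multiplicatively independent Perron eigenvalues. Then $\gamma_a$ is eventually periodic. Equivalently, $\mu_a$ is the sum of finitely many atoms at rational points and a measure whose density is a trigonometric polynomial.
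\end{alphatheorem}

One cannot conclude that $a$ itself is periodic, as the Rudin--Shapiro sequences in bases $2$ and $3$ show. Finally, our method is not tied to two-point correlations or to the integer lattice. The relevant definitions are in Section \ref{ssec:defs}.

\begin{alphatheorem}\label{thm:D}
Given two primitive substitution tilings of the line, with arbitrary algebraic tile lengths and algebraic weights, it is decidable whether they have the same diffraction. The same holds for equality of their correlations of any given order.
\end{alphatheorem}

Cobham \cite{Cob68} observed that the generating series of a morphic sequence is a specialisation $F(t,\dots,t)$ of a Mahler function of several variables. We check that this remains true for the generating series of its correlations. The core of the paper is Theorem \ref{thm:main}, which bounds the order of vanishing of such a specialisation by lifting an approximate relation in $t$ to exact relations in several variables.

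The closest earlier results are the lifting and purity theorems of Adamczewski and Faverjon \cite{AF20} (see also \cite{Bre26}) and their work on specialisations \cite{AF18}. These reach algebraic independence, but they are not quantitative and need regularity and admissibility hypotheses. The latter exclude, for instance, matrices that are singular or have a root of unity as an eigenvalue. For Mahler functions of one variable, the rationality statement in Theorem \ref{thm:main} is covered by the theorem of Adamczewski and Bell \cite{AB17} once the two series are known to agree.

Our argument is different, and uses no auxiliary function in the sense of transcendence theory. After many iterations of the substitution, the relation involves dense polynomials multiplied by very sparse series. We cut the polynomials into clusters which do not interact, and lift each cluster separately. The cutting is done by the familiar ball-growing procedure \cite{Awe85}, together with a dimension count of the kind that produces compactly supported eigenfunctions in \cite{KLS03}.

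\section{Background and definitions}\label{sec:background}

\noindent\textit{\textbf{Convention:} The integer $d$ bounds all dimensions and is regarded as fixed, while $H \geq 2$ varies. Constants implied by $O(\cdot)$ depend only on $d$ and are effectively computable, unless we say otherwise.}
\smallskip

For an integer vector $x$, we write $\deg x$ for the sum of its coordinates and $\norm{x}$ for the sum of their absolute values. A power series \emph{vanishes up to degree $B$} if it has no terms of total degree at most $B$. The support of a vector of series is the set of exponents which occur in at least one of its entries.

\subsection{Morphic sequences}
A \emph{substitution} $\zeta$ on a finite alphabet $\cA$ maps letters to non-empty words, and extends to words by concatenation. Let $[w] \in \NN_0^{\cA}$ count the occurrences of each letter in a word $w$. The incidence matrix $M_\zeta$ is defined by $[\zeta(w)] = M_\zeta [w]$. We call $\zeta$ \emph{primitive} if some power of $M_\zeta$ has positive entries and the Perron eigenvalue $\theta$ of $M_\zeta$ exceeds $1$. A \emph{primitive morphic sequence} has the form $a(n) = \varphi(x_n)$, where $x$ is a fixed point of a primitive substitution and $\varphi \colon \cA \to \CC$. It is given to an algorithm by the words $\zeta(c)$ and the values $\varphi(c)$, $c \in \cA$.

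We use the following standard facts \cite[Chapter 5]{Que10}. Each word $w$ has a frequency $\freq(w)$, which is the limit of its relative frequency along any sequence of factors of $x$ with lengths tending to infinity. This number depends only on $\zeta$ and $w$. It lies in $\QQ(\theta)$, and can be computed from the Perron eigenvector of the substitution induced on factors of length $\abs{w}$.

\subsection{Mahler systems}
Let $z = (z_1,\dots,z_e)$ and $t = (t_1,\dots,t_k)$. If $U$ is a $k \times e$ matrix over $\NN_0$ with no zero column and $F \in \CC[[z]]$, then $F(t^U)$ denotes the image of $F$ under $z^v \mapsto t^{Uv}$.

\begin{definition}\label{def:spec}
A series $f \in \CC[[t]]$ is a \emph{Mahler specialisation} of \emph{size} $(d,H)$ and \emph{rate} $\theta > 1$ if
\begin{equation}\label{eq:system}
f = \lambda \cdot F(t^U) \qquad\text{and}\qquad F = A \cdot \sigma F,
\end{equation}
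where, for some $e,k,r \leq d$:
\begin{enumerate}
\item $\sigma$ is the map $z^v \mapsto z^{Mv}$, and $M$ is a block diagonal $e \times e$ matrix over $\NN_0$ whose blocks are primitive with Perron eigenvalue $\theta$;
\item $U$ is as above, and the entries of $M$ and $U$ are at most $H$;
\item $F \in \CC[[z]]^r$ is a column, $\lambda \in \CC[t]^r$ is a row, $A$ is an $r \times r$ matrix over $\CC[z]$, and the entries of $\lambda$ and $A$ have total degree at most $H$.
\end{enumerate}
\end{definition}

Neither $M$ nor $A$ is assumed to be invertible. Three operations will be useful. First, at the cost of increasing $d$ by one, we may assume that some coordinate of $F$ equals $1$. Second, we may \emph{iterate} the system, replacing $M$ with $M^j$ and $A$ with $A\,\sigma(A)\cdots\sigma^{j-1}(A)$. This presents $f$ with size $(d,H^{O(j)})$ and rate $\theta^j$. Third, by taking direct sums we see that the sum of two specialisations of size $(d,H)$ with a common rate has size $(2d,H)$ and the same rate.

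The following theorem is proved in Sections \ref{sec:vanishing} and \ref{sec:independent}.

\begin{theorem}\label{thm:main}
There is an effectively computable $c = c(d)$ such that the following holds for all Mahler specialisations $f_1,f_2 \in \CC[[t]]$ of size $(d,H)$.
\begin{enumerate}
\item If $f_1$ vanishes up to degree $\exp(H^c)$, then $f_1 = 0$.
\item If $f_1+f_2$ vanishes up to degree $\exp(H^{c \log^2 H})$, then $f_1+f_2 = 0$. If in addition the two rates are multiplicatively independent, then $f_1$ is a rational function.
\end{enumerate}
\end{theorem}

\subsection{Primitive matrices}
In this subsection $M$, $U$ and $\theta$ are as in Definition \ref{def:spec}. For $v \in \ZZ^e$ put $\omega^{(n)}(v) = \theta^{-n} \deg(UM^n v)$.

\begin{lemma}\label{lem:growth}
We have $\theta \leq dH$ and $1/(\theta-1) = O(1)$. The limit $\omega = \lim_n \omega^{(n)}$ exists and satisfies $\omega(Mv) = \theta\omega(v)$. There is $K = H^{O(1)}$ such that for all $n \in \NN_0$,
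\begin{align*}
\norm{v}/K \leq \omega^{(n)}(v) &\leq K\norm{v} && (v \in \NN_0^e),\\
|\omega^{(n)}(v) - \omega(v)| &\leq K \exp(-n/K)\norm{v} && (v \in \ZZ^e).
\end{align*}
\end{lemma}
\begin{proof}
It is enough to treat one block. Put $h = d^2$. By Wielandt's theorem $M^h$ has positive entries, so $\theta^h \geq 2$. (For a $1\times1$ block, use $\theta > 1$.) The bound $\theta \leq dH$ is clear.

Let $w$ be the left Perron eigenvector with $\max_i w_i = 1$. From $wM^h = \theta^h w$ we get $w_i \geq \theta^{-h}$. The matrix $\Pi_{ij} = w_jM_{ji}/(\theta w_i)$ is stochastic, and the entries of $\Pi^h$ are at least $\theta^{-2h}$. The vectors $y_n = (\omega^{(n)}(\mathbf e_i)/w_i)_i$ satisfy $y_{n+1} = \Pi y_n$. Hence their least entry does not decrease, their largest entry does not increase, and the difference of the two is multiplied by at most $1-\theta^{-2h}$ every $h$ steps. Since the entries of $y_0$ lie in $[1,dH\theta^h]$, the estimates follow. Finally, $\omega^{(n)}(Mv) = \theta\omega^{(n+1)}(v)$.
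\end{proof}

Consider the set consisting of $1$ and the non-zero eigenvalues of $M$. We call $M$ \emph{nondegenerate} if no quotient of two distinct elements of this set is a root of unity. These quotients have degree at most $d^2$, so $M^j$ is nondegenerate for some $j = O(1)$.

\begin{lemma}\label{lem:zeros}
Let $M$ be nondegenerate, $v \in \ZZ^e$ and $y \in \ZZ^k$. Then $UM^nv = y$ holds either for all $n \geq d$ or for only $O(1)$ values of $n \geq d$.
\end{lemma}
\begin{proof}
For $n \geq d$, each coordinate of $UM^nv - y$ is a nondegenerate linear recurrence sequence of order at most $d+1$. By Schmidt's theorem \cite{Sch99}, if such a sequence is not identically zero then its number of zeros is bounded by an explicit function of the order.
\end{proof}

\begin{lemma}\label{lem:rates}
Let $\theta_1,\theta_2$ be the rates of two specialisations of size $(d,H)$.
\begin{enumerate}
\item If they are multiplicatively dependent, then $\theta_1^i = \theta_2^j$ for some positive integers $i,j = O(\log H)$.
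\item Otherwise, $\abs{i\log\theta_1 - j\log\theta_2} \geq (1+i+\abs{j})^{-O(\log^2 H)}$ for all $i \in \NN$, $j \in \ZZ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $i$ and $j$ coprime. Then $\rho = \theta_1^{1/j} = \theta_2^{1/i} > 1$ belongs to $\QQ(\theta_1,\theta_2)$. It is an algebraic integer of degree at most $d^2$ whose conjugates have modulus at most $\rho$. The numbers of this kind in $(1,2]$ form a finite computable set, so $1/\log\rho = O(1)$.

(ii) The rates have degree at most $d$ and logarithmic height $O(\log H)$, so this is the lower bound for linear forms in logarithms of Baker and W\"ustholz \cite{BW93}.
\end{proof}

\section{Correlation coefficients}\label{sec:correlation}

Here we show that correlations of primitive morphic sequences are coefficients of Mahler specialisations, and derive the decidability results from Theorem \ref{thm:main}.

\subsection{Definitions}\label{ssec:defs}
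Let $\zeta$ be a primitive substitution on $\cA$. A \emph{length function} is a map $\ell$ from $\cA$ to $\RR_{>0}$ or to $\NN_0^k\setminus\{0\}$, extended additively to words. For $s \in \NN$ and a weight $\Phi \colon \cA^{s+1} \to \CC$, the correlation of order $s+1$ is
\begin{equation}\label{eq:general}
\gamma_{\Phi,\ell}(\xi_1,\dots,\xi_s) = \sum \Phi(c_0,\dots,c_s) \freq(c_0w_1c_1\cdots w_sc_s).
\end{equation}
The sum is finite. It runs over letters $c_j$ and possibly empty words $w_j$ such that $\ell(c_{j-1}w_j) = \xi_j$ for $1 \leq j \leq s$.

If $\ell \equiv 1$, then \eqref{eq:general} is the mean of $\Phi(x_n,x_{n+\xi_1},\dots,x_{n+\xi_1+\dots+\xi_s})$. In particular, the choice $s = 1$ and $\Phi(c,c') = \varphi(c)\overline{\varphi(c')}$ gives $\gamma_a(m)$ for $m \geq 1$.

For real $\ell$, replace each letter $c$ with an interval of length $\ell(c)$, and put a mass $\varphi(c)$ at its left endpoint. With the same $\Phi$, the autocorrelation of this weighted point set at distance $\xi > 0$ is $\gamma_{\Phi,\ell}(\xi)$ divided by the mean tile length $\sum_c \freq(c)\ell(c)$. The diffraction is the Fourier transform of the autocorrelation \cite{BG13}.

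\begin{example}
Noncorrelated sequences also arise from rules of non-constant length. Let $(h_{ij})$ be a normalised $4\times4$ Hadamard matrix. Start with the one-letter words $X_1 = \dots = X_4 = (+1)$ and iterate
\[
X_i \mapsto (h_{i1}X_1)\,(h_{i2}X_2)\,0\,(h_{i3}X_3)\,(h_{i4}X_4).
\]
The words $X_1$ converge to a uniformly recurrent morphic sequence $a$, in which the zeros play the role of the spacers in Chacon's construction. Viewing the words as polynomials, we see by induction that $\sum_i \abs{X_i(t)}^2$ is constant on the unit circle. Each $X_i$ is a factor of $a$, so $a$ is noncorrelated.
\end{example}

\subsection{Recurrence}
The next proposition is a form of the renormalisation relations of \cite{BG16,Maz25} in which the tile lengths are kept as indeterminates.

\begin{proposition}\label{prop:recurrence}
Let $\zeta$ be a primitive substitution on at most $d$ letters, with images of length at most $H$ and Perron eigenvalue $\theta$. Let $\ell \colon \cA \to \NN_0^k\setminus\{0\}$ have entries at most $H$, and let $t_1,\dots,t_s$ be $k$-tuples of variables. Then
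\[
\sum_{\xi_1,\dots,\xi_s} \gamma_{\Phi,\ell}(\xi_1,\dots,\xi_s)\, t_1^{\xi_1}\cdots t_s^{\xi_s}
\]
is a Mahler specialisation of rate $\theta$ and size $(O(1),O(H))$, where the constants also depend on $s$ and $k$. The coefficients of $A$ and $F$ lie in $\QQ(\theta)$.
\end{proposition}
\begin{proof}
Let $z_1,\dots,z_s$ be tuples of variables indexed by $\cA$. Let $M$ consist of $s$ copies of $M_\zeta$, so that $\sigma z_j^{[w]} = z_j^{[\zeta(w)]}$. Our vectors are indexed by pairs $(J,\bc)$, where $J = \{j_1 < \dots < j_l\}$ is a possibly empty subset of $\{1,\dots,s\}$ and $\bc = (c_0,\dots,c_l) \in \cA^{l+1}$. For a word $w$ put
\[
C_{J,\bc}(w) = \sum z_{j_1}^{[w_1]}\cdots z_{j_l}^{[w_l]},
\]
where we sum over factorisations $w = w_0c_0w_1c_1\cdots w_lc_lw_{l+1}$. We regard such a factorisation as a choice of $l+1$ marked positions, with the gaps between them labelled by $J$.

Consider a marking of $\zeta(w)$ of type $(J,\bc)$. Mark those letters of $w$ whose images contain a mark. Let $J' \subseteq J$ be the set of labels of the gaps whose two ends lie in different images. This gives a marking of $w$ of some type $(J',\bc')$. To recover the marking of $\zeta(w)$, one has to place the marks inside the words $\zeta(c_i')$, and the possible placements depend only on $J,\bc,J',\bc'$.

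A gap labelled by an element of $J'$ is the image of the corresponding gap in $w$, preceded by a suffix and followed by a prefix of the adjacent words $\zeta(c_i')$. Every other gap is a factor of some $\zeta(c'_i)$. So each placement multiplies the $\sigma$-image of the monomial for $w$ by a fixed monomial of degree at most $(s+1)H$. Therefore
\[
C(\zeta(w)) = A' \cdot \sigma C(w)
\]
for a matrix $A'$ over $\ZZ[z]$ which does not depend on $w$.

For any letter $c$, the vectors $C(\zeta^n(c))/\abs{\zeta^n(c)}$ converge coefficientwise to the vector $F$ with entries
\[
F_{J,\bc} = \sum_{w_1,\dots,w_l} \freq(c_0w_1c_1\cdots w_lc_l)\, z_{j_1}^{[w_1]}\cdots z_{j_l}^{[w_l]}.
\]
Since $\abs{\zeta^{n+1}(c)}/\abs{\zeta^n(c)} \to \theta$, we obtain $F = \theta^{-1}A' \cdot \sigma F$. Now substitute $z_{j,c} \mapsto t_j^{\ell(c)}$. Take $\lambda_{J,\bc} = \Phi(\bc)\prod_j t_j^{\ell(c_{j-1})}$ for $J = \{1,\dots,s\}$, and $\lambda_{J,\bc} = 0$ for other $J$.
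\end{proof}

\subsection{Decidability}
Theorem \ref{thm:B} follows from Theorem \ref{thm:main} and Proposition \ref{prop:recurrence}, applied to the series $\sum_{m\geq1}\gamma_a(m)t^m$ and $-\sum_{m\geq1}\gamma_b(m)t^m$. If the values of $a$ and $b$ are algebraic, then each coefficient is a computable algebraic number. This proves Theorem \ref{thm:A}, apart from the running time, which is treated in Section \ref{ssec:complexity}.

\begin{proof}[Proof of Theorem \ref{thm:D}]
The mean tile lengths are computable algebraic numbers, so they can be absorbed into the weights. Correlations in which some points coincide are of lower order, and those of order $1$ can be computed directly. It therefore suffices to decide equality of two functions of the form \eqref{eq:general}, with real algebraic length functions $\ell$ and $\ell'$.

Let $V \subset \RR$ be the $\QQ$-span of all tile lengths. Then $V$ has a basis $\beta_1,\dots,\beta_k$ in which every tile length has coordinates in $\NN_0$. Indeed, the tile lengths are finitely many points in an open half-space of $V \otimes_\QQ \RR$, so they lie in the interior of a simplicial cone. Perturb its generators to rational vectors and divide them by a suitable integer. Such a basis can be found by exhaustive search.

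In this basis $\ell$ and $\ell'$ take values in $\NN_0^k\setminus\{0\}$, and two distances are equal exactly when their coordinates are. By Proposition \ref{prop:recurrence} and Theorem \ref{thm:main}, it is enough to compare a computable finite set of coefficients.
\end{proof}

\section{Verifying vanishing}\label{sec:vanishing}

We now prove Theorem \ref{thm:main}(i) and prepare for part (ii). In Section \ref{ssec:setup} we pass to a ring in which the functional equation is still available, and in Section \ref{ssec:zero} we bound orders of vanishing in that ring. Sections \ref{ssec:level}--\ref{ssec:lifting} transfer a relation in $\CC[[t]]$ to this ring.

\subsection{Setup}\label{ssec:setup}
We treat one or two specialisations $f_i$ ($i \in I$) together. Either $I = \{1\}$, or $I = \{1,2\}$ and the rates $\theta_1,\theta_2$ are multiplicatively independent. The data of $f_i$ carry the subscript $i$. After replacing $d$ with $d+1$ and $H$ with $H^{O(1)}$, we assume that each $M_i$ is nondegenerate and each $F_i$ has a coordinate equal to $1$.

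A \emph{level} is a tuple $n = (n_i)_{i\in I}$ of integers $n_i \geq d$. Iterating \eqref{eq:system} gives
\begin{equation}\label{eq:iterate}
f_i = \lambda_{i,n}\cdot F_i\big(t^{U_iM_i^{n_i}}\big), \qquad
\lambda_{i,n} = \lambda_i\, A_i(t^{U_i})\,A_i(t^{U_iM_i})\cdots A_i\big(t^{U_iM_i^{n_i-1}}\big).
\end{equation}
Fix $K = H^{O(1)}$, $K \geq 1$, for which Lemma \ref{lem:growth} holds for each $i$. By that lemma, $\deg\lambda_{i,n} \leq H + HK\theta_i^{n_i}/(\theta_i-1)$. So, after enlarging $K$,
\begin{equation}\label{eq:deg}
\deg \lambda_{i,n} \leq K\theta_i^{n_i}.
\end{equation}

For $v = (v_i) \in \bigoplus_i \ZZ^{e_i}$ put $u_n(v) = \sum_i U_iM_i^{n_i}v_i \in \ZZ^k$, and define
\[
\Gamma = \Big(\bigoplus_{i\in I} \ZZ^{e_i}\Big) \Big/ \bigcap_{n} \ker u_n,
\]
where $n$ runs over all levels. This group is torsion-free, and each $u_n$ is defined on it. Let $\Gamma_i \subseteq \Gamma$ be the image of $\ZZ^{e_i}$, and let $\Gamma_+$ be the image of the set of non-negative vectors. For $\alpha \in \Gamma$ let $\norm{\alpha}$ be the least norm of a representative. The ball $\cB(D) = \{\alpha \in \Gamma : \norm{\alpha} \leq D\}$ has at most $(2D+1)^{2d}$ elements.

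If $v$ lies in every $\ker u_n$, then each sequence $U_iM_i^{m}v_i$ ($m \geq d$) is constant, and so $\omega_i(v_i) = 0$. Hence $v \mapsto \omega_i(v_i)$ defines a homomorphism $\omega_i \colon \Gamma \to \RR$, which vanishes on $\Gamma_j$ for $j \neq i$. We call $\omega = \sum_i \omega_i$ the \emph{weight}. By Lemma \ref{lem:growth},
\begin{equation}\label{eq:proper}
\norm{\alpha} \leq K\omega(\alpha) \qquad (\alpha \in \Gamma_+).
\end{equation}

Let $\Lambda$ be the ring of formal series $\sum_{\alpha} c_\alpha z^\alpha$ supported in some translate of $\Gamma_+$. By \eqref{eq:proper}, such a series has finitely many terms below any given weight. Write $\ord g$ for the least weight of a term of $g$, with $\ord 0 = \infty$. The group ring $\CC[\Gamma]$ is a domain, so $\ord(gg') = \ord g + \ord g'$.

From now on we identify $F_i$ and $A_i$ with their images over $\Lambda$. The rule $z^\alpha \mapsto t^{u_n(\alpha)}$ defines a ring homomorphism $\pi_n \colon \Lambda \to \CC[[t]][t_1^{-1},\dots,t_k^{-1}]$, and \eqref{eq:iterate} becomes
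\begin{equation}\label{eq:level}
f_i = \lambda_{i,n}\cdot\pi_n(F_i).
\end{equation}

\subsection{A zero estimate}\label{ssec:zero}
Inside $\Lambda$, orders of vanishing can be bounded by the usual argument for Mahler equations in one variable (cf.\ \cite{CDDM18}). It is essential for us that the bound depends on the weights of $P$ and not on the diameter of its support.

\begin{lemma}\label{lem:zero}
There is $\kappa = H^{O(1)}$, $\kappa \geq 2$, with the following property. Let $i \in I$ and $X \geq 1$. Let $P$ be a row over $\CC[\Gamma]$ which is supported in a single coset of $\Gamma_i$ and has weights in $[0,X]$. Suppose that $g = P F_i$ is non-zero. Then:
\begin{enumerate}
\item $\ord g \leq \kappa X$;
\item if $g$ has finite support, then all its weights are at most $\kappa X$;
\item if $g$ has infinite support, then it has a term with weight in $(X,\kappa X]$.
\end{enumerate}
\end{lemma}
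\begin{proof}
We drop the subscript $i$ from $M$, $U$, $A$, $F$, $r$ and $\theta$. For (i) and (ii), divide $P$ by a monomial of least weight in its support. This lowers all weights by at most $X$, so we may assume that $P$ is supported in $\Gamma_i$.

The group $\Gamma_i$ is the quotient of $\ZZ^{e_i}$ by $\{v : UM^mv = 0 \text{ for all } m \geq d\}$, so $M$ acts on it. This action is injective: if $UM^mv = 0$ for all $m > d$, then the same holds for $m = d$ by Lemma \ref{lem:zeros}. Thus $\sigma$ acts on the series under consideration without merging terms, and it multiplies weights by $\theta$.

For $0 \leq j \leq r$ we have
\[
\sigma^j g = R_j\cdot \sigma^r F, \qquad R_j = \sigma^j(P)\,\sigma^j(A)\,\sigma^{j+1}(A)\cdots\sigma^{r-1}(A).
\]
The rows $R_j$ have weights in $[0,X']$, where $X' = \theta^r(X + rKH) \leq H^{O(1)}X$. They are $r+1$ rows of length $r$ over a domain. Cramer's rule gives a non-trivial relation $\sum_j \Delta_jR_j = 0$ in which each $\Delta_j$ is zero or, up to sign, a minor of the matrix formed by the $R_j$. In particular, $\Delta_j$ has weights in $[0,rX']$, and
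\[
\sum_{j=0}^r \Delta_j\,\sigma^j g = 0.
\]
The non-zero summands have orders $\ord\Delta_j + \theta^j\ord g$, and the least of these must be attained twice. Hence $(\theta-1)\ord g \leq rX'$, which proves (i). If $g$ has finite support, the same argument with largest weights in place of least weights proves (ii).

For (iii), subtract from $g$ its terms of weight at most $X$. Since $F$ has a coordinate equal to $1$, the result is $P'F$ for a row $P'$ which again satisfies the hypotheses. Now apply (i).
\end{proof}

\subsection{Choice of the level}\label{ssec:level}
We need a level at which $u_n$ is faithful on a large ball and degrees are nearly proportional to weights.

\begin{lemma}\label{lem:level}
Let $1 \leq D \leq H^{O(1)}$. There is a level $n$ such that, with $N = \theta_1^{n_1}$:
\begin{enumerate}
\item $u_n$ is injective on $\cB(D)$;
\item $\abs{N^{-1}\deg u_n(\alpha) - \omega(\alpha)} \leq 1$ for all $\alpha \in \cB(D)$;
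\item $N/2 \leq \theta_i^{n_i} \leq 2N$ for all $i \in I$.
\end{enumerate}
One can take $n_1 \leq H^{O(1)}$ if $\abs{I} = 1$, and $n_1,n_2 \leq H^{O(\log^2H)}$ if $\abs{I} = 2$.
\end{lemma}
\begin{proof}
Let $S = \cB(2D)\setminus\{0\}$, so that $\abs{S} \leq H^{O(1)}$. Condition (i) holds if $u_n$ has no zero on $S$. By Lemma \ref{lem:growth} there is $n_* = H^{O(1)}$, $n_* \geq d$, such that
\begin{equation}\label{eq:close}
|\omega_i^{(m)}(v) - \omega_i(v)| \leq \norm{v}/(2D) \qquad (m \geq n_*).
\end{equation}
If $\abs{I} = 1$, then by Lemma \ref{lem:zeros} each $\alpha \in S$ satisfies $u_n(\alpha) = 0$ for only $O(1)$ levels. We take the least $n_1 \geq n_*$ which avoids all of them.

Let $\abs{I} = 2$. We first ignore (ii) and (iii). For each $\alpha \in S$, some level with second coordinate $m_\alpha$, say, does not annihilate $\alpha$. By Lemma \ref{lem:zeros}, $u_{(m_1,m_\alpha)}(\alpha) = 0$ for only $O(1)$ values of $m_1$. Choose $m_1$ with $n_* \leq m_1 \leq H^{O(1)}$ which avoids these values for all $\alpha \in S$. By the same lemma, we can then choose $m_2$ in a similar range so that $u_m$, where $m = (m_1,m_2)$, has no zero on $S$.

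Multiply together one non-zero coordinate of each $u_m(\alpha)$, $\alpha \in S$, and the lowest non-zero coefficients of the characteristic polynomials of $M_1$ and $M_2$. The product has absolute value at most $\exp(H^{O(1)})$, so some prime $p \leq H^{O(1)}$ does not divide it. By the Cayley--Hamilton theorem there is $1 \leq T \leq p^{2d}$ such that $M_i^{d+T} \equiv M_i^d \pmod p$ for $i = 1,2$. Hence every level
\[
n = (m_1 + Tj_1,\ m_2+Tj_2), \qquad j_1,j_2 \in \NN_0,
\]
satisfies $u_n \equiv u_m \pmod p$, and therefore satisfies (i).

It remains to arrange that
\begin{equation}\label{eq:balance}
\abs{n_1\log\theta_1 - n_2\log\theta_2} \leq 1/(4KD).
\end{equation}
Indeed, this gives $\abs{\theta_2^{n_2}/N - 1} \leq 1/(2KD)$, which implies (iii) and, together with \eqref{eq:close}, also (ii). Put $\tau = \log\theta_1/\log\theta_2$ and $\chi = (m_1\tau-m_2)/T$. Then \eqref{eq:balance} follows from $\abs{j_1\tau + \chi - j_2} \leq \varepsilon$, for a suitable $\varepsilon = H^{-O(1)}$ with $\varepsilon < 1$.

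By Dirichlet's theorem there is $1 \leq h \leq H^{O(1)}$ such that the distance $\eta$ from $h\tau$ to $\ZZ$ is at most $\varepsilon$. By Lemma \ref{lem:rates}(ii), $\eta \geq H^{-O(\log^2H)}$. Start from $j_1 = \lceil(\abs{\chi}+1)/\tau\rceil$ and increase $j_1$ in steps of $h$. Then $j_1\tau+\chi$ moves around $\RR/\ZZ$ in steps of length $\eta$. After at most $1+1/\eta$ steps it comes within $\varepsilon$ of an integer $j_2$, which is non-negative.
\end{proof}

\subsection{Localisation}\label{ssec:localisation}
The polynomials $\lambda_{i,n}$ may have as many terms as their degree allows. The next lemma splits them, after multiplication by a common polynomial, into small and well separated pieces. The radius $D$ does not depend on $u$, $N$ or $\lambda$.

\begin{lemma}\label{lem:localisation}
Let $1 \leq R \leq H^{O(1)}$. There is $D = H^{O(1)}$ with the following property. Let $u \colon \Gamma \to \ZZ^k$ be a homomorphism, let $N \geq 1$, and let $\lambda$ be a vector of at most $2d$ polynomials in $t$ of degree at most $2KN$. Then there are a non-zero $q \in \CC[t]$ with $\deg q \leq N$ and a partition of the support of $q\lambda$ into sets $E_j$ such that:
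\begin{enumerate}
\item each $E_j$ is contained in a translate of $u(\cB(D))$;
\item the sets $E_j + u(\cB(R))$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E = \{x \in \NN_0^k : \deg x \leq 3KN\}$, so that $\abs{E} \leq (4KN)^k$. Put $\varepsilon = 1/(2d(4kK)^k)$. Let $L$ be the least positive integer with
\[
(1+\varepsilon)^L > (4LR+1)^{2d},
\]
and put $D = 2LR$. Then $D \leq H^{O(1)}$. Write $V(x,l) = x + u(\cB(2lR))$.

We remove points from a set $E'$, initially equal to $E$, until it is empty. Pick $x \in E'$. Since $\abs{V(x,L)} \leq (4LR+1)^{2d}$, there is $0 \leq l < L$ with
\[
\abs{E' \cap V(x,l+1)} \leq (1+\varepsilon)\abs{E' \cap V(x,l)}.
\]
Declare $E' \cap V(x,l)$ to be a \emph{cluster}, and \emph{discard} the other points of $E' \cap V(x,l+1)$. Remove both sets from $E'$ and repeat.

Each cluster satisfies (i). It does not come within $u(\cB(2R))$ of any later cluster, so the clusters satisfy (ii). In total, at most $\varepsilon\abs{E}$ points are discarded.

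The polynomials $q$ of degree at most $N/k$ in each variable form a space of dimension greater than $(N/k)^k \geq 2d\varepsilon\abs{E}$. For each of them $q\lambda$ is supported in $E$. The requirement that its support contain no discarded point amounts to at most $2d\varepsilon\abs{E}$ homogeneous linear conditions, so it is met by some $q \neq 0$. Let the $E_j$ be the non-empty intersections of the support of $q\lambda$ with the clusters.
\end{proof}

\subsection{Lifting}\label{ssec:lifting}
Put $W = 3K+1$. In the next proposition the precision $Y$ is at our disposal, while the bound $W$ on the weights stays fixed.

\begin{proposition}\label{prop:lifting}
Let $1 \leq Y \leq H^{O(1)}$. There are $D = H^{O(1)}$ and a level $n$, bounded as in Lemma \ref{lem:level}, such that the following holds with $N = \theta_1^{n_1}$. Suppose that $\sum_i f_i$ vanishes up to degree $B = (Y+W)N$. Then there are a non-zero $q \in \CC[t]$, finitely many points $x_j \in \NN_0^k$, and rows $P_{ij}$ over $\CC[\Gamma]$, supported in $\cB(2D)$ and with weights in $[0,W]$, such that
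\begin{align}
q\lambda_{i,n} &= \sum_j t^{x_j}\pi_n(P_{ij}) && \text{for each } i, \label{eq:lift1}\\
\ord \sum_{i} P_{ij}F_i &> Y && \text{for each } j. \label{eq:lift2}
\end{align}
\end{proposition}
\begin{proof}
Put $R = 2K(Y+W)$. Take $D$ from Lemma \ref{lem:localisation}, and then take $n$ from Lemma \ref{lem:level}, applied with radius $2D+R$. By Lemma \ref{lem:growth} and Lemma \ref{lem:level}(iii), $\deg u_n(\beta) \geq N\norm{\beta}/(2K)$ for $\beta \in \Gamma_+$. Thus
\begin{equation}\label{eq:sparse}
\beta \in \Gamma_+ \text{ and } \deg u_n(\beta) \leq B \quad\Longrightarrow\quad \beta \in \cB(R).
\end{equation}

Join the rows $\lambda_{i,n}$ into one row $\lambda$, and the columns $F_i$ into one column $F$. By \eqref{eq:deg} we have $\deg\lambda \leq 2KN$, and by \eqref{eq:level} we have $\sum_i f_i = \lambda\,\pi_n(F)$. Apply Lemma \ref{lem:localisation} with $u = u_n$, and write $q\lambda = \sum_j \lambda^{(j)}$, where $\lambda^{(j)}$ has support $E_j$.

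By \eqref{eq:sparse}, every term of $\lambda^{(j)}\pi_n(F)$ of degree at most $B$ has its exponent in $E_j + u_n(\cB(R))$. These sets are disjoint, and the sum over $j$ vanishes up to degree $B$. Hence
\begin{equation}\label{eq:separately}
\lambda^{(j)}\pi_n(F) \text{ vanishes up to degree } B, \text{ for each } j.
\end{equation}

Fix $j$. The set $E_j$ lies in a translate of $u_n(\cB(D))$. Choose a preimage in $\cB(D)$ for each of its points, and subtract from all of them the one of least weight. We obtain
\[
\lambda^{(j)} = t^{x_j}\pi_n(P_j),
\]
where $x_j \in E_j$, and $P_j = (P_{ij})_{i}$ is supported in $\cB(2D)$ and has non-negative weights. Moreover, $\alpha \mapsto x_j+u_n(\alpha)$ maps the support of $P_j$ bijectively onto $E_j$. The points of $E_j$ have degrees in $[0,3KN]$, so by Lemma \ref{lem:level}(ii) the weights of $P_j$ are at most $W$. This gives \eqref{eq:lift1}.

Let $g = P_jF$, so that $\lambda^{(j)}\pi_n(F) = t^{x_j}\pi_n(g)$. Every exponent of $g$ has the form $\alpha+\beta$, with $\alpha$ in the support of $P_j$ and $\beta \in \Gamma_+$. Suppose that some exponent $\delta = \alpha+\beta$ of $g$ has weight at most $Y$. Then $\omega(\beta) \leq Y$, so $\norm{\beta} \leq R$ by \eqref{eq:proper}, and $\delta \in \cB(2D+R)$. Therefore the point $y = x_j + u_n(\delta)$ satisfies
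\[
\deg y \leq (3K+Y+1)N = B.
\]
Let $\delta' = \alpha'+\beta'$ be any exponent of $g$ with $u_n(\delta') = u_n(\delta)$. As $x_j+u_n(\alpha') \in \NN_0^k$, we have $\deg u_n(\beta') \leq B$. By \eqref{eq:sparse}, $\delta' \in \cB(2D+R)$, and so $\delta' = \delta$ by Lemma \ref{lem:level}(i). Thus $t^y$ occurs in $t^{x_j}\pi_n(g)$ with a non-zero coefficient, contrary to \eqref{eq:separately}. This proves \eqref{eq:lift2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $I = \{1\}$, so that $\Gamma = \Gamma_1$, and apply Proposition \ref{prop:lifting} with $Y = \kappa W$. Here $B \leq \exp(H^{O(1)})$. By \eqref{eq:lift2} and Lemma \ref{lem:zero}(i), $P_{1j}F_1 = 0$ for each $j$. Now \eqref{eq:level} and \eqref{eq:lift1} give $qf_1 = \sum_j t^{x_j}\pi_n(P_{1j}F_1) = 0$, so $f_1 = 0$.
\end{proof}

\subsection{Complexity}\label{ssec:complexity}
We finish the proof of Theorem \ref{thm:A} by showing that the $\exp(H^c)$ coefficients need not be examined one by one. Let $f = \sum_{m\geq1}\gamma_a(m)t^m$, where $a$ has values in $\QQ(i)$. We omit the subscript $1$. The length of the input is at least $H$, and all computations take place in the field $\KK = \QQ(\theta,i)$, which has bounded degree.

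The parameters above have size $H^{O(1)}$ and can be chosen effectively. A vector $v$ represents $0 \in \Gamma$ exactly when $UM^mv = 0$ for $d \leq m < 2d$. Weights lie in $\QQ(\theta)$ and are computed from the Perron eigenvectors of $M$. So the level $n$ used in the last proof can be found by trial in polynomial time.

Let $\cP$ be the space of rows $P$ which are supported in $\cB(2D)$, have weights in $[0,W]$ and satisfy $PF = 0$. By Lemma \ref{lem:zero}(i), the last condition only needs to be checked up to weight $\kappa W$. In this range $F$ agrees with $A\,\sigma(A)\cdots\sigma^{j-1}(A)F(0)$ for some $j = O(\log H)$, and $F(0)$ consists of the frequencies of words of length at most $2$. Hence a basis of $\cP$, defined over $\KK$, can be computed in polynomial time.

We claim that $f = 0$ if and only if $\lambda_n$ lies in the $\CC(t)$-span of $\pi_n(\cP)$. One direction follows from \eqref{eq:level}. The other follows from \eqref{eq:lift1}, since we have just seen that the rows $P_j$ belong to $\cP$.

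It remains to compare the ranks of two matrices with $O(1)$ columns and polynomially many rows. This comes down to testing polynomially many minors for vanishing. By \eqref{eq:iterate} and repeated squaring, each minor is a Laurent polynomial given by an arithmetic circuit of polynomial size. After clearing denominators and taking coordinates in a basis of $\KK$, we are left with identity testing for circuits over $\ZZ$. This can be done in randomised polynomial time with bounded error \cite{IM83}. \qed

\section{Independent rates}\label{sec:independent}

We keep the notation of Section \ref{sec:vanishing}, now with $I = \{1,2\}$. No common iterate of the two systems scales all weights by the same factor, so the proof of Lemma \ref{lem:zero} does not apply to $P_1F_1 + P_2F_2$. We use instead the fact that, in the plane with coordinates $(\omega_1,\omega_2)$, the series $F_1$ spreads horizontally and $F_2$ vertically.

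\begin{lemma}\label{lem:separate}
Let $P_1,P_2$ be rows over $\CC[\Gamma]$ with weights in $[0,W]$, and put $g_i = P_iF_i$. If $\ord(g_1+g_2) > \kappa^3W$, then $g_1$ and $g_2$ have finite support and $g_1+g_2 = 0$.
\end{lemma}
\begin{proof}
The series $F_i$ is supported in $\Gamma_i$. So the restriction of $g_i$ to a coset of $\Gamma_i$ is the product of the restriction of $P_i$ with $F_i$, and Lemma \ref{lem:zero} applies to it for every $X \geq W$. Call a coset of $\Gamma_i$ \emph{$i$-long} if this restriction has infinite support. There are finitely many $i$-long cosets. By Lemma \ref{lem:zero}(ii), every exponent of $g_i$ of weight greater than $\kappa W$ lies in one of them.

Up to weight $\kappa^3W$, the series $g_1$ and $g_2$ have the same support. Consequently:
\begin{enumerate}[label=$(\ast)$]
\item every exponent of $g_1$ or $g_2$ with weight in $(\kappa W,\kappa^3W]$ lies both in a $1$-long coset and in a $2$-long coset.
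\end{enumerate}

Suppose that there is a long coset of one kind. By Lemma \ref{lem:zero}(iii) and $(\ast)$, there are long cosets of both kinds. The function $\omega_1$ is constant on cosets of $\Gamma_2$, and $\omega_2$ is constant on cosets of $\Gamma_1$. Let $x$ be the largest value of $\omega_1$ on a $2$-long coset, and let $y$ be the least value of $\omega_2$ on a $1$-long coset.

By Lemma \ref{lem:zero}(iii), a $2$-long coset with $\omega_1 = x$ contains an exponent $\alpha$ of $g_2$ with weight in $(\kappa W,\kappa^2W]$. By $(\ast)$ we have $\omega_2(\alpha) \geq y$, so
\[
x+y \leq \omega(\alpha) \leq \kappa^2W.
\]
Likewise, a $1$-long coset with $\omega_2 = y$ contains an exponent $\beta$ of $g_1$ with weight in $(\kappa^2W,\kappa^3W]$. By $(\ast)$ we have $\omega_1(\beta) \leq x$, so
\[
x+y \geq \omega(\beta) > \kappa^2W.
\]
This contradiction shows that there are no long cosets. Hence $g_1$ and $g_2$ have finite support and weights at most $\kappa W$. Their sum has no terms of such weight, so it is zero.
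\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Suppose first that the rates are multiplicatively dependent. By Lemma \ref{lem:rates}(i), we can make them equal by iterating each system $O(\log H)$ times. Then $f_1+f_2$ has size $(2d,H^{O(\log H)})$, and part (i) applies.

Suppose now that the rates are independent. Apply Proposition \ref{prop:lifting} with $Y = \kappa^3W$, so that $B \leq \exp(H^{O(\log^2H)})$. By \eqref{eq:level} and \eqref{eq:lift1},
\[
qf_i = \sum_j t^{x_j}\pi_n(P_{ij}F_i) \qquad (i = 1,2).
\]
By Lemma \ref{lem:separate}, the two right-hand sides are Laurent polynomials with sum zero. Thus $f_1+f_2 = 0$ and $f_1$ is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:recurrence} and Theorem \ref{thm:main}(ii), the series $\sum_{m\geq1}\gamma_a(m)t^m$ is rational. Let $\zeta$ be the substitution defining $a$, let $\theta$ be its Perron eigenvalue, and put $\KK = \QQ(\theta)$. For $\Phi \colon \cA^2 \to \CC$ and $\ell \equiv 1$, write $f_\Phi = \sum_{m \geq 1}\gamma_{\Phi,\ell}(m)t^m$. We show that whenever $f_\Phi$ is rational, its coefficients are eventually periodic.

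The weights $\Phi$ for which $f_\Phi$ is rational form a vector space. Since frequencies lie in $\KK$, this space is stable under all automorphisms of $\CC$ over $\KK$, so it has a basis of $\KK$-valued weights. We may therefore assume that $\Phi$ takes values in $\KK$.

By \eqref{eq:iterate} and Lemma \ref{lem:growth}, the $m$-th coefficient of $f_\Phi$ equals that of $\lambda_nF(0)$ as soon as $\theta^n > Km$. At any fixed place of $\KK$, the coefficients of $\lambda_n$ grow at most exponentially in $n$. Hence the coefficients of $f_\Phi$ grow at most polynomially in $m$, and $f_\Phi$ converges in the open unit disc at every place. Each pole $\alpha$ of $f_\Phi$ thus has absolute value at least $1$ at every place of $\KK(\alpha)$. By the product formula and Kronecker's theorem, $\alpha$ is a root of unity. The coefficients of $f_\Phi$ are therefore eventually quasi-polynomial. Being bounded, they are eventually periodic.

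Finally, write $\gamma_a(m) = \sum_{j=0}^{T-1} c_j\exp(2\pi i jm/T)$ for large $m$. Averaging over $m$ shows that the $c_j$ are the masses which $\mu_a$ gives to the points of $T^{-1}\ZZ/\ZZ$. Removing these atoms leaves a measure with finitely many non-zero Fourier coefficients. Conversely, every measure of this form has eventually periodic Fourier coefficients.
\end{proof}

\begin{remark}
Primitivity enters the proof of Theorem \ref{thm:main} through Lemma \ref{lem:growth}: all letters grow at the same rate, which makes the series $\pi_n(F)$ sparse. This can fail for morphic sequences that are not uniformly recurrent, and we leave their case open. We have also made no attempt to optimise the dependence on the size of the alphabet. For pattern sequences, where the alphabet grows with the length of the patterns, the algorithm of \cite{Kon19} is much faster than ours.
\end{remark}

\end{document}
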